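\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathrm{d}}
\renewcommand{\Re}{\textnormal{Re}}
\renewcommand{\Im}{\textnormal{Im}}

\begin{document}

\title[Real Zeroes via Non-vanishing]{Real Zeroes of Half-integral Weight Hecke Cusp Forms via Non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11F37; Secondary 11F67}

\begin{abstract}
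We give a short proof of J\"a\"asaari's theorem that a positive proportion of the Hecke cusp forms in the Kohnen plus subspaces have the expected order of ``real'' zeroes near the cusp. The Hecke relations at prime powers reduce the problem to a lower bound for a positive proportion of central $L$-values, and this bound is obtained from the large sieve.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\noindent By the work of Rudnick \cite{Rud} and the holomorphic Quantum Unique Ergodicity theorem of Holowinsky and Soundararajan \cite{HS}, the zeroes of a Hecke cusp form of large weight spread evenly over the modular surface. High in the cusp the picture is different: Ghosh and Sarnak \cite{GS} predicted that there almost all zeroes lie on the two lines
\[
\delta_1:=\left\{z:\,\Re(z)=-\tfrac12\right\}\qquad\text{and}\qquad\delta_2:=\{z:\,\Re(z)=0\}.
\]
Such zeroes are called real. For integral weight, lower bounds for their number were given in \cite{GS,Mat,LMR} by exploiting the multiplicativity of the Fourier coefficients. In half-integral weight only multiplicativity at squares survives. This case was taken up by J\"a\"asaari \cite{J1,J2}.

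We keep his notation. Let $B^+_{k+\frac12}$ be a Hecke eigenbasis of the Kohnen plus subspace of cusp forms of weight $k+\frac12$ for $\Gamma_0(4)$, and put
\[
\mathcal S_K:=\bigcup_{K\leq k\leq 2K}B^+_{k+\frac12},
\]
so that $\#\mathcal S_K\asymp K^2$. Let $\mathcal Z(g)$ be the zero set of $g$ in $\mathcal F:=\Gamma_0(4)\backslash\mathbb H$, and let $\mathcal F_Y$ be the part of $\mathcal F$ where $\Im(z)\geq Y$. For $\sqrt{K\log K}\leq Y\leq K^{1-\vartheta}$, with $\vartheta>0$ fixed, the main theorem of \cite{J2} gives $\gg K^2$ forms in $\mathcal S_K$ with $\gg K/Y$ zeroes on $\delta_j\cap\mathcal F_Y$. The earlier paper \cite{J1} lost powers of $\log K$ in both counts. Our purpose is to give a simpler proof of this theorem, which also covers a somewhat longer range of $Y$.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $K$ be sufficiently large and let $\sqrt{K\log K}\leq Y\leq c_0K$. Then $\gg K^2$ forms $g\in\mathcal S_K$ satisfy
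\[
\#\left(\mathcal Z(g)\cap\delta_j\cap\mathcal F_Y\right)\gg\frac KY
\]
for both $j=1$ and $j=2$. The implied constants are absolute.
\end{theorem}

\begin{rem}
(1) The height $Y$ is given before the forms are selected. The same is true in \cite[Theorem 1.2]{J2}, where the set of forms is constructed from the parameter $K/Y$; see \cite[Section 12]{J2}.

\noindent (2) On the way to this theorem, \cite{J2} finds many sign changes of the Fourier coefficients along the fundamental discriminants. We do not recover that intermediate result. Our sign changes occur along the odd integers, which is all that the zeroes require.
\end{rem}

No result of \cite{J1,J2} is used below. We rely only on the basic theory of the plus subspace, the formulas of Kohnen--Zagier and Petersson, the bounds of Deligne and Weil, and the functional equation and convexity bound for twisted $L$-functions. These are stated in Section \ref{sec:prelim}.

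\section{The Strategy}

\noindent As in all the works above, we start from the observation of Ghosh and Sarnak that at a suitable height a cusp form $g$ is dominated by a single term of its Fourier expansion. It is therefore enough to find $\gg K/Y$ sign changes among the coefficients $c_g(n)$ with $n\ll K/Y$ odd and $|c_g(n)|$ not too small.

In \cite{J2}, following Lester and Radziwi{\l\l} \cite{LR}, this is done by comparing short sums of $c_g(d)$ and of $|c_g(d)|$ over fundamental discriminants $d$. The method needs a positive mollifier imitating $L(1/2,f\otimes\chi_d)^{-1/2}$, where $f$ is the Shimura lift of $g$. Its fourth power enters a moment whose treatment involves a random model, sums of Kloosterman sums twisted by characters, stationary phase and an off-diagonal main term. Two observations allow us to avoid these.

\emph{Sign changes follow from non-vanishing.} If $m$ is a power of a prime $p$, then $c_g(dm^2)$ is $c_g(d)$ times a factor which depends on $d$ only through $\chi_d(p)$. For most $g$ one can choose a bounded $m$ so that the factors belonging to $\chi_d(p)=1$ and $\chi_d(p)=-1$ have opposite signs. Suppose now that $c_g(d)c_g(d')\neq0$ and $\chi_d(p)\chi_{d'}(p)=-1$. Then exactly one of the pairs
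\[
\big(c_g(d),\,c_g(d')\big)\qquad\text{and}\qquad\big(c_g(dm^2),\,c_g(d'm^2)\big)
\]
is a sign change, and it does not matter which. Once each $c_g(d)$ is known to be non-zero for a positive proportion of $g$, the pigeonhole principle supplies many such $d,d'$ at a bounded distance from each other.

The closest earlier argument is the proof of \cite[Theorem 3]{LR}. There a prime with $\lambda_f(p)<-2/\sqrt p$ turns non-vanishing into many coefficients of each sign. Such a prime reverses all the signs at once, so it creates no sign change between neighbours. Signs along $dm^2$ for a single $d$ were studied by Bruinier and Kohnen \cite{BK}, and were used in \cite{J1} to produce $\gg\sqrt{K/Y}$ real zeroes.

\emph{Non-vanishing follows from the large sieve.} We are left with a problem of the kind solved by Iwaniec and Sarnak \cite{IS}, for which an ordinary linear mollifier suffices. We need $d$ almost as large as $\sqrt K$, but any positive proportion will do. The mollified central value is essentially a linear form in the $\lambda_f(n)$ of length less than $K^2$, the size of the family. With the usual approximate functional equation the large sieve would lose powers of $\log K$. The loss disappears when the cut-off is made smooth on the scale of $\log n/\log K$, and the second moment then reduces to an upper bound for one Euler product. Both this kind of cut-off and the way we bound the product are familiar from smooth Selberg sieve weights \cite[Appendix D]{GT}; see also \cite[Section 6]{BCR}. In a related vein, Young \cite[Section 1]{You} found in another family that the square of a partial sum resists mollification, while a product of two partial sums of different lengths does not.

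Recently Xue \cite{Xue}, building on work of Jin \cite{Jin}, has shown by $2$-adic methods that almost all of these central values are non-zero. That statement does not suffice here, since we need a lower bound of polynomial size.

\subsection{Organisation of the article}

The mollifier is defined in Section \ref{sec:moll}, where we also state the moment estimates. Section \ref{sec:prelim} contains the standard tools and Section \ref{sec:sign} the choice of the prime power $m$. The moments are estimated in Section \ref{sec:moments}, and Theorem \ref{main} is deduced in Section \ref{sec:final}.

\section{Notations}

\noindent We write $e(x):=e^{2\pi ix}$ and $\widehat h(t):=\int_\R h(x)e(-xt)\,\dd x$. The divisor function is $\tau$, the exponent of the prime $p$ in $n$ is $v_p(n)$, and $\int_{(c)}$ is the integral over the line with real part $c$. The letter $d$ denotes a positive fundamental discriminant, $d=1$ included, and $\chi_d:=(\frac d\cdot)$. The parameter $K$ is always large in terms of everything that has been fixed.

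Let $B_k$ be the set of normalised Hecke cusp forms of weight $2k$ and level one. For $f\in B_k$ let $\lambda_f(n)n^{k-1/2}$ be the Fourier coefficients and $\omega_f:=\Gamma(2k-1)/((4\pi)^{2k-1}\langle f,f\rangle)$ the harmonic weight. It will be enough to use even $k$, so we set
\[
\mathcal H:=\bigcup_{\substack{K\leq k\leq2K\\ k\text{ even}}}B_k,\qquad W:=\sum_{f\in\mathcal H}\omega_f,\qquad \E(x_f):=\frac1W\sum_{f\in\mathcal H}\omega_fx_f.
\]
The corresponding probability measure on the finite set $\mathcal H$ is denoted by $\PP$.

\section{Choosing the mollifier}\label{sec:moll}

\noindent Fix a smooth even function $\phi\geq0$ supported in $[-1,1]$ with integral one, and put
\[
R:=K^{1/10},\qquad\sigma:=\frac1{\log R},\qquad G(s):=\int_\R\phi(u)R^{us}\,\dd u.
\]
Then $G$ is entire and even, $G(0)=1$, and integration by parts gives
\begin{equation}\label{G}
G(s)\ll_A R^{|\Re(s)|}\left(1+|s|/\sigma\right)^{-A}\qquad\text{for every }A\geq0.
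\end{equation}
The reciprocal of the Euler factor of $L(1/2,f\otimes\chi_d)$ at $p$ is $1-\xi_p$, where
\[
\xi_p:=\frac{\lambda_f(p)\chi_d(p)}{\sqrt p}-\frac{\chi_d(p)^2}p.
\]
Our mollifier is a smooth truncation of the formal product $\prod_p(1-\xi_p)$, namely
\begin{equation}\label{M}
M_f(d):=\frac1{2\pi i}\int_{(2)}\prod_p\left(1-\xi_pp^{-z}\right)G(z)\,\frac{\dd z}z.
\end{equation}
Since $|\lambda_f(p)|\leq2$, the product is bounded and so $M_f(d)\ll R^2$.

\begin{prop}\label{moments}
Let $d\leq\sqrt K$ and $Z_f:=L(1/2,f\otimes\chi_d)M_f(d)$. Then, uniformly in $d$,
\[
\E(Z_f)=1+O(K^{-1/2})\qquad\text{and}\qquad\E(|Z_f|^2)\ll1.
\]
\end{prop}

\noindent This is proved in Section \ref{sec:moments}. We use it only through the following consequence.

\begin{corollary}\label{nonvanishing}
There is an absolute constant $\kappa>0$ such that $\PP\big(|L(1/2,f\otimes\chi_d)|\geq1/K\big)\geq\kappa$ for every $d\leq\sqrt K$.
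\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\E(Z_f)|\leq\frac12+\E(|Z_f|^2)^{1/2}\,\PP(|Z_f|\geq\frac12)^{1/2}$. Hence $|Z_f|\geq\frac12$ with probability $\gg1$, and in that event $|L(1/2,f\otimes\chi_d)|\gg R^{-2}=K^{-1/5}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Integral and half-integral weight forms}

For the facts on integral weight see \cite[Chapters 5 and 14]{IK}. Let $f\in\mathcal H$ have weight $2k$. The numbers $\lambda_f(n)$ are real, and they satisfy Deligne's bound $|\lambda_f(n)|\leq\tau(n)$ and the Hecke relations
\begin{equation}\label{Hecke}
\lambda_f(m)\lambda_f(n)=\sum_{\ell\mid(m,n)}\lambda_f(mn/\ell^2).
\end{equation}
The series $L(s,f\otimes\chi_d):=\sum_n\lambda_f(n)\chi_d(n)n^{-s}$ extends to an entire function. With
\[
\gamma_k(s):=\left(\frac d{2\pi}\right)^s\frac{\Gamma(k+s)}{\Gamma(k)},
\]
the function $\gamma_k(s)L(1/2+s,f\otimes\chi_d)$ is entire and bounded in vertical strips. It is even because $k$ is even and $d>0$. Moving the contour to $\Re(s)=-2$ and replacing $s$ by $-s$ therefore shows that
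\begin{equation}\label{AFE}
L\left(\tfrac12,f\otimes\chi_d\right)=\frac2{2\pi i}\int_{(2)}L\left(\tfrac12+s,f\otimes\chi_d\right)\gamma_k(s)G(s)\,\frac{\dd s}s.
\end{equation}
For bounded $\Re(s)$ we have $|\gamma_k(s)|\leq\gamma_k(\Re(s))\ll(Kd)^{\Re(s)}$. We also need the convexity bound, in the weak form $L(1/2,f\otimes\chi_d)\ll Kd$ for all $d$.

The Shimura correspondence is a bijection $g\mapsto f$ from $B^+_{k+\frac12}$ to $B_k$ \cite{Koh}, and $g$ will always be the form attached to $f\in\mathcal H$. It has an expansion
\[
g(z)=\sum_{n\geq1}c_g(n)n^{\frac k2-\frac14}e(nz)
\]
supported on $n\equiv0,1\pmod4$, that is, on the integers $dm^2$. By Kohnen and Zagier \cite[Theorem 1 and equation (2)]{KZ}, we may multiply $g$ by a non-zero constant so that the $c_g(n)$ are real and, for all $d$ and $m$,
\begin{align}
c_g(d)^2&=L\left(\tfrac12,f\otimes\chi_d\right),\label{Wald}\\
c_g(dm^2)&=c_g(d)\sum_{\ell\mid m}\frac{\mu(\ell)\chi_d(\ell)}{\sqrt\ell}\lambda_f\left(\frac m\ell\right).\label{squares}
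\end{align}
This does not move the zeroes. The sum in \eqref{squares} is $O(m)$, so the convexity bound gives
\begin{equation}\label{crude}
c_g(n)\ll\sqrt{Kn}\qquad\text{for all }n\geq1.
\end{equation}

\subsection{Basic tools}

Petersson's formula states that, for every integer $k\geq2$,
\begin{equation}\label{Pet}
\sum_{f\in B_k}\omega_f\lambda_f(m)\lambda_f(n)=1_{m=n}+2\pi(-1)^k\sum_{c\geq1}\frac{S(m,n;c)}cJ_{2k-1}\left(\frac{4\pi\sqrt{mn}}c\right).
\end{equation}
From $|S(m,n;c)|\leq c$ and $|J_\nu(x)|\leq(ex/2\nu)^\nu$ we get
\begin{equation}\label{orth}
\sum_{f\in B_k}\omega_f\lambda_f(m)\lambda_f(n)=1_{m=n}+O(e^{-K})\qquad\text{if }k\geq K\text{ and }\sqrt{mn}\leq K/100.
\end{equation}
In particular $W\asymp K$. The next lemma is a weak form of the large sieve of Deshouillers and Iwaniec \cite{DI}. We prove it by the usual device of summing the Bessel functions over the weight (cf.\ \cite[Lemma 5.8]{Iwa}).

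\begin{lemma}\label{sieve}
Let $1\leq N\leq K^2$ and let $A\geq1$ be an integer. For any complex numbers $a_n$,
\[
\E\bigg(\Big|\sum_{n\leq N}a_n\lambda_f(n)\Big|^2\bigg)\ll_A\sum_{n\leq N}|a_n|^2+K^{-1/2}\left(\frac N{K^2}\right)^A\Big(\sum_{n\leq N}|a_n|\Big)^2.
\]
If $N\leq K^{7/4}$, the left-hand side is $\ll\sum_{n\leq N}|a_n|^2$.
\end{lemma}

\begin{proof}
Fix a smooth $h\geq0$ supported in $[\frac12,5]$ and equal to one on $[1,4]$. By positivity we may replace $\E$ by $K^{-1}\sum_kh(\frac{2k-1}K)\sum_{f\in B_k}\omega_f$, where $k$ now has either parity. Open the square and apply \eqref{Pet}. The diagonal gives the first term. For the rest, let $m,n\leq N$ and put $x:=4\pi\sqrt{mn}/c$ and $\psi(t):=x\cos(2\pi t/K)$. The expansion $\sin(x\cos\theta)=-\sum_{k\in\Z}(-1)^kJ_{2k-1}(x)e^{i(2k-1)\theta}$ and Fourier inversion give
\begin{equation}\label{Bessel}
\sum_k(-1)^kh\left(\frac{2k-1}K\right)J_{2k-1}(x)=-\int_\R\widehat h(t)\sin\psi(t)\,\dd t.
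\end{equation}
We have $\psi'(t)\ll x|t|K^{-2}$ and $\psi^{(j)}(t)\ll_jxK^{-j}$ for $j\geq2$. With $\rho:=\sqrt N/K\leq1$ it follows that $\psi^{(j)}(t)\ll_j\rho^j(1+|t|)/c$ for all $j\geq1$. By the chain rule and Taylor's theorem, $\sin\psi(t)$ differs from a polynomial by $O_A(\rho^{2A}(1+|t|)^{4A}/c)$. As $h$ vanishes near the origin, $\widehat h$ is orthogonal to all polynomials. Thus \eqref{Bessel} is $\ll_A\rho^{2A}/c$. Weil's bound $|S(m,n;c)|\leq\tau(c)(m,c)^{1/2}c^{1/2}$ gives $\sum_c|S(m,n;c)|c^{-2}\ll\tau(m)\ll K^{1/2}$, and the first claim follows. For the second take $A=5$ and use the Cauchy--Schwarz inequality.
\end{proof}

To pass from $\PP$ to a count of forms we need to know that $\omega_f$ is rarely large. This is well known from the study of $L(1,\mathrm{sym}^2f)$ (compare \cite{KM}), but it also follows quickly from the above.

\begin{lemma}\label{weights}
For every $\eps>0$ there is a constant $C$ such that $\PP(\omega_f\leq C/K)\geq1-\eps$ for all large $K$.
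\end{lemma}

\begin{proof}
Fix a large integer $Q$. Let $\mathcal N$ be the set of positive integers $n\leq K/100$ with $n\equiv1\pmod{Q!}$, let $H:=\#\mathcal N\asymp_QK$, and put $T_f:=H^{-1}\sum_{n\in\mathcal N}\lambda_f(n)^2$. For $f\in B_k\subset\mathcal H$, positivity and \eqref{orth} give
\[
\omega_f(HT_f)^2\leq\sum_{f'\in B_k}\omega_{f'}\Big(\sum_{n\in\mathcal N}\lambda_f(n)\lambda_{f'}(n)\Big)^2\leq2HT_f.
\]
Hence $\omega_f\leq4/H$ whenever $T_f\geq\frac12$. Let $r_\ell$ be the proportion of elements of $\mathcal N$ that are divisible by $\ell$. Then $r_\ell=0$ for $1<\ell\leq Q$, and $r_\ell\leq1/\ell+1/H$ for all $\ell$. By \eqref{Hecke},
\[
T_f-1=\sum_{Q<\ell\leq K/100}r_\ell\lambda_f(\ell^2),
\]
so Lemma \ref{sieve} with $A=1$ gives $\E(|T_f-1|^2)\ll1/Q+O_Q(K^{-1/2}\log^2K)$. By Chebyshev's inequality $\PP(T_f<\frac12)\leq\eps$ if $Q$, and then $K$, is large enough.
\end{proof}

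\section{Separating signs at a prime}\label{sec:sign}

\begin{prop}\label{flip}
Let $p$ be an odd prime and $\eps>0$. There is a constant $C$ such that, for all large $K$, the following holds with probability at least $1-\eps$. There are a power $m\leq C$ of $p$ and real numbers $A_+,A_-$ of opposite signs, all depending on $f$, such that $|A_\pm|\geq1/(4\sqrt p)$ and
\[
c_g(dm^2)=A_\pm\,c_g(d)\qquad\text{for every }d\text{ with }\chi_d(p)=\pm1.
\]
\end{prop}

\begin{proof}
Write $\lambda_f(p)=2\cos\theta$ with $\theta\in[0,\pi]$, so that $\lambda_f(p^a)=\sin((a+1)\theta)/\sin\theta$. For fixed $a\geq0$, \eqref{orth} shows that $\E(\lambda_f(p^a))\to1_{a=0}$ as $K\to\infty$. This limit is the integral of the same function of $\theta$ against the Sato--Tate measure $\frac2\pi\sin^2\theta\,\dd\theta$. These functions span the polynomials in $\cos\theta$, so the distribution of $\theta$ tends to that measure. Hence there is $\eta=\eta(\eps)\in(0,1)$ such that $\sin\theta\geq\eta$ with probability at least $1-\eps$.

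Consider such an $f$. By Dirichlet's approximation theorem there is a positive integer $b\ll\sqrt p/\eta$ with $|\sin b\theta|\leq\eta/(4\sqrt p)$. Necessarily $b\geq2$. With $a:=b-1$ we have
\[
|\lambda_f(p^a)|\leq\frac1{4\sqrt p}\qquad\text{and}\qquad|\lambda_f(p^{a-1})|=|\lambda_f(p^a)\cos\theta-\cos b\theta|\geq\frac34-\frac14=\frac12.
\]
By \eqref{squares} we may take $m:=p^a$ and $A_\pm:=\lambda_f(p^a)\mp\lambda_f(p^{a-1})/\sqrt p$.
\end{proof}

\section{Proof of Proposition \ref{moments}}\label{sec:moments}

\subsection{A linear form in the Hecke eigenvalues}

We multiply \eqref{AFE} by \eqref{M}. The relation $\lambda_f(p)\lambda_f(p^j)=\lambda_f(p^{j+1})+\lambda_f(p^{j-1})$, valid for $j\geq1$, shows that the Euler factor at $p$ of the resulting integrand is
\[
\left(1-\xi_pp^{-z}\right)\sum_{j\geq0}\frac{\lambda_f(p^j)\chi_d(p)^j}{p^{j(1/2+s)}}=\sum_{j\geq0}b_p(j)\lambda_f(p^j),
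\]
where
\begin{equation}\label{local}
b_p(0)=1+\chi_d(p)^2\,\frac{1-p^{-s}}{p^{1+z}},\qquad b_p(j)=\frac{\chi_d(p)^jD_p}{p^{j/2+(j-1)s}}\quad(j\geq1),\qquad D_p:=p^{-s}-p^{-z}+\frac{1-p^{-s}}{p^{1+s+z}}.
\end{equation}
Put $b_{s,z}(n):=\prod_pb_p(v_p(n))$, the product being over all primes. This is holomorphic for $\Re(s),\Re(z)>0$, and it depends on neither $f$ nor $k$. On the lines $\Re(s)=\Re(z)=c>0$ we have $|D_p|\leq3p^{-c}$. Hence $|b_p(j)|\leq3p^{-j(1/2+c)}$ for $j\geq1$, while $|b_p(0)|\leq1+2p^{-1-c}$, and so $b_{s,z}(n)\ll_cn^{-c}$. Taking $c=2$ we may expand the Euler product and integrate term by term to get $Z_f=\sum_n\beta_k(n)\lambda_f(n)$, where
\begin{equation}\label{beta}
\beta_k(n):=\frac2{(2\pi i)^2}\int_{(c)}\int_{(c)}b_{s,z}(n)\gamma_k(s)G(s)G(z)\,\frac{\dd s\,\dd z}{sz}.
\end{equation}
By Cauchy's theorem any $c>0$ may be used in \eqref{beta}. Thus \eqref{G} gives $\beta_k(n)\ll_c(KdR^2/n)^c$, and here $KdR^2\leq K^{17/10}$. Choosing a large fixed $c$ we conclude that
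\begin{equation}\label{linear}
Z_f=\sum_{n\leq N}\beta_k(n)\lambda_f(n)+O(K^{-1}),\qquad N:=K^{7/4}.
\end{equation}

\subsection{The first moment}

By \eqref{linear}, \eqref{orth} and the bound $\beta_k(n)\ll K^2$, we have $\sum_{f\in B_k}\omega_fZ_f=\beta_k(1)+O(K^{-1})$ for each even $k\in[K,2K]$. When $\Re(z)=2$, the function
\[
b_{s,z}(1)=\prod_{p\nmid d}\left(1+\frac{1-p^{-s}}{p^{1+z}}\right)
\]
is holomorphic and bounded in $\Re(s)\geq-1$, and it equals one at $s=0$. We take $c=2$ in \eqref{beta} and move the $s$-contour to $\Re(s)=-1$. This gives
\[
\beta_k(1)=\frac2{2\pi i}\int_{(2)}G(z)\,\frac{\dd z}z+O\left(\frac{R^3}K\right)=1+O(K^{-1/2}),
\]
since $G$ is even and $G(0)=1$. As $\sum_{f\in B_k}\omega_f=1+O(e^{-K})$, the first assertion follows.

\subsection{The second moment}

Now take $c=\sigma$ in \eqref{beta}. On this line $\gamma_k(s)\ll(Kd)^\sigma\ll1$, so \eqref{linear} gives
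\[
Z_f\ll K^{-1}+\int_{(\sigma)}\int_{(\sigma)}\Big|\sum_{n\leq N}b_{s,z}(n)\lambda_f(n)\Big|\,|G(s)G(z)|\,\frac{|\dd s|\,|\dd z|}{|sz|}.
\]
By Minkowski's inequality and Lemma \ref{sieve},
\begin{equation}\label{Mink}
\E(|Z_f|^2)^{1/2}\ll K^{-1}+\int_{(\sigma)}\int_{(\sigma)}\Big(\sum_{n\geq1}|b_{s,z}(n)|^2\Big)^{1/2}|G(s)G(z)|\,\frac{|\dd s|\,|\dd z|}{|sz|}.
\end{equation}
Write $\Delta:=|s|+|z|\geq2\sigma$. Both $|1-p^{-s}|$ and $|1-p^{-z}|$ are at most $\min(2,\Delta\log p)\ll1-p^{-\Delta}$. Therefore $D_p\ll1-p^{-\Delta}$, and we also know that $D_p\ll p^{-\sigma}$. It follows from \eqref{local} that
\[
\sum_{j\geq0}|b_p(j)|^2\leq|b_p(0)|^2+\frac{|D_p|^2}{p-1}\leq1+B\,\frac{1-p^{-\Delta}}{p^{1+\sigma}}
\]
with an absolute constant $B$. We multiply over $p$ and use $1/x<\zeta(1+x)<1+1/x$ for $x>0$ to obtain
\[
\sum_{n\geq1}|b_{s,z}(n)|^2\leq\exp\bigg(B\sum_p\Big(\frac1{p^{1+\sigma}}-\frac1{p^{1+\sigma+\Delta}}\Big)\bigg)\leq\left(\frac{\zeta(1+\sigma)}{\zeta(1+\sigma+\Delta)}\right)^B\ll\left(\frac\Delta\sigma\right)^B.
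\]
Substitute $s=\sigma(1+iu)$ and $z=\sigma(1+iv)$. By \eqref{G} and $R^\sigma=e$, the double integral in \eqref{Mink} is
\[
\ll\int_\R\int_\R\frac{(1+|u|+|v|)^{B/2}}{(1+|u|)^{B+2}(1+|v|)^{B+2}}\,\dd u\,\dd v\ll1.
\]
This proves the second assertion. \qed

\section{Proof of Theorem \ref{main}}\label{sec:final}

\noindent The link between zeroes and coefficients is the following form of the approximation of Ghosh and Sarnak \cite{GS}; compare \cite[Proposition 6.1]{J1}.

\begin{lemma}\label{approx}
Let $f\in\mathcal H$ have weight $2k$, and put $w:=\frac k2-\frac14$ and $y_\ell:=w/(2\pi\ell)$. For real $\alpha$ and integers $1\leq\ell\leq\frac1{10}\sqrt{K/\log K}$ we have
\[
(e/\ell)^w\,g(\alpha+iy_\ell)=c_g(\ell)e(\alpha\ell)+O(K^{-7}).
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_nc_g(n)e(\alpha n)\exp(-wI(n/\ell))$, where
\[
I(t):=t-1-\log t=\int_1^t\frac{u-1}u\,\dd u\geq\frac{(t-1)^2}{2\max(1,t)}.
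\]
The term $n=\ell$ is the main term. If $|n-\ell|=j\geq1$, then $\max(\ell,n)\leq2\ell j$ and so $I(n/\ell)\geq j/(4\ell^2)$. As $w\geq K/3$, this gives $wI(n/\ell)\geq8j\log K$. By \eqref{crude} these terms contribute $\ll\sum_{j\geq1}\sqrt{K(\ell+j)}\,K^{-8j}\ll K^{-7}$.
\end{proof}

\subsection{The constants}

Let $\kappa$ be as in Corollary \ref{nonvanishing} and put $r:=\lceil4/\kappa\rceil$. Let $p_1,\dots,p_r$ be the first $r$ odd primes and $q:=4p_1\cdots p_r$. By the Chinese remainder theorem there are integers $0<a_1,\dots,a_r<q$ with
\[
a_i\equiv1\pmod4,\qquad\left(\frac{a_i}{p_i}\right)=-1,\qquad\left(\frac{a_{i'}}{p_i}\right)=1\quad\text{for }i'\neq i.
\]
Apply Lemma \ref{weights}, and Proposition \ref{flip} for each $p_i$, with $\eps:=\kappa/(16(r+1))$. Let $C$ be the largest of the resulting constants. Call $f$ \emph{typical} if all $r+1$ conclusions hold, and in that case let $m_i\leq C$ be the power of $p_i$ given by Proposition \ref{flip}. A form is typical with probability at least $1-\kappa/16$. The numbers $r$, $q$ and $C$ are absolute constants. Finally set
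\[
X:=\left\lfloor\frac K{20qC^2Y}\right\rfloor.
\]
If $c_0$ is small enough, then $X\geq16q$ and $X\asymp K/Y$.

\subsection{Blocks with two large coefficients}

For each $i$, the number of integers $0\leq t<X$ for which $qt+a_i$ is not squarefree is at most
\[
\sum_{p\nmid q,\ p\leq\sqrt{qX}}\left(\frac X{p^2}+1\right)\leq\frac X4+\sqrt{qX}\leq\frac X2.
\]
The squarefree values are fundamental discriminants not exceeding $\sqrt K$. Let $\nu_f(t)$ be the number of $i$ for which $qt+a_i$ is squarefree and $|c_g(qt+a_i)|\geq K^{-1/2}$. Let $U_f$ be the proportion of $0\leq t<X$ with $\nu_f(t)\geq2$. By Corollary \ref{nonvanishing} and \eqref{Wald},
\[
\frac{\kappa r}2\leq\E\bigg(\frac1X\sum_{0\leq t<X}\nu_f(t)\bigg)\leq1+r\,\E(U_f).
\]
Thus $\E(U_f)\geq\kappa/4$. Since $U_f\leq1$, we have $U_f\geq\kappa/8$ with probability at least $\kappa/8$. The typical forms with $U_f\geq\kappa/8$ therefore have total mass at least $\kappa/16$. Each of them has mass $\omega_f/W\ll K^{-2}$, so there are $\gg K^2$ of them. We fix one such $f$ and show that the corresponding $g\in\mathcal S_K$ has the required zeroes.

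\subsection{Sign changes and zeroes}

Suppose that $\nu_f(t)\geq2$, and let $d=qt+a_i$ and $d'=qt+a_{i'}$ be two of the discriminants counted. Then $\chi_d(p_i)=-1$ and $\chi_{d'}(p_i)=1$. Put $m:=1$ if $c_g(d)c_g(d')<0$, and $m:=m_i$ otherwise. By Proposition \ref{flip}, in either case the odd integers $\ell:=dm^2$ and $\ell':=d'm^2$ satisfy
\begin{equation}\label{pair}
c_g(\ell)c_g(\ell')<0,\qquad|c_g(\ell)|,\,|c_g(\ell')|\gg K^{-1/2},\qquad m^2qt<\ell,\,\ell'<m^2q(t+1).
\end{equation}
There are at least $\kappa X/8$ such $t$ and only $r+1$ possible values of $m$. Hence a single $m$ serves for $\gg X$ values of $t$. For these $t$ the intervals in \eqref{pair} are disjoint.

The integers in \eqref{pair} are at most $C^2qX\leq K/(20Y)$. So Lemma \ref{approx} applies to them, and $y_\ell,y_{\ell'}\geq Y$. Let $\alpha\in\{-\frac12,0\}$. The function $y\mapsto g(\alpha+iy)$ is real-valued, and $e(\alpha\ell)=e(\alpha\ell')=\pm1$ because $\ell$ and $\ell'$ are odd. By \eqref{pair} and Lemma \ref{approx} this function has opposite signs at $y_\ell$ and $y_{\ell'}$, so it vanishes in between. Different $t$ give disjoint ranges of $y$, and distinct points of a vertical line above height one are inequivalent under $\Gamma_0(4)$. Hence $g$ has $\gg X\gg K/Y$ zeroes on each of $\delta_1\cap\mathcal F_Y$ and $\delta_2\cap\mathcal F_Y$. \qed

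\begin{thebibliography}{99}

\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi{\l\l}, \emph{The mean square of the product of the Riemann zeta-function with Dirichlet polynomials}, J. Reine Angew. Math. 729 (2017), 51--79.

\bibitem{BK} J. H. Bruinier and W. Kohnen, \emph{Sign changes of coefficients of half integral weight modular forms}, in Modular Forms on Schiermonnikoog, Cambridge Univ. Press, 2008, 57--65.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem{GS} A. Ghosh and P. Sarnak, \emph{Real zeros of holomorphic Hecke cusp forms}, J. Eur. Math. Soc. 14 (2012), 465--487.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) 171 (2010), 1753--1850.

\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. (2) 172 (2010), 1517--1528.

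\bibitem{Iwa} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000), 155--177.

\bibitem{J1} J. J\"a\"asaari, \emph{On the real zeroes of half-integral weight Hecke cusp forms}, Math. Ann. 394 (2026), article 54.

\bibitem{J2} J. J\"a\"asaari, \emph{On the real zeroes of half-integral weight Hecke cusp forms, II}, arXiv:2601.15268.

\bibitem{Jin} S. Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.

\bibitem{Koh} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.

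\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.

\bibitem{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999), 503--542.

\bibitem{LMR} S. Lester, K. Matom\"aki and M. Radziwi{\l\l}, \emph{Small scale distribution of zeros and mass of modular forms}, J. Eur. Math. Soc. 20 (2018), 1595--1627.

\bibitem{LR} S. Lester and M. Radziwi{\l\l}, \emph{Signs of Fourier coefficients of half-integral weight modular forms}, Math. Ann. 379 (2021), 1553--1604.

\bibitem{Mat} K. Matom\"aki, \emph{Real zeros of holomorphic Hecke cusp forms and sieving short intervals}, J. Eur. Math. Soc. 18 (2016), 123--146.

\bibitem{Rud} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. 2005, no. 34, 2059--2074.

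\bibitem{Xue} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values II}, arXiv:2612.44072.

\bibitem{You} M. P. Young, \emph{On the non-vanishing of elliptic curve $L$-functions at the central point}, Proc. London Math. Soc. (3) 93 (2006), 1--42.

\end{thebibliography}

\end{document}
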